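\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\CD}{{\mathcal{D}}}
\newcommand{\extd}{{\rm d}}
\newcommand{\del}{{\partial}}
\newcommand{\eps}{{\epsilon}}
\newcommand{\rin}{{\rm in}}
\newcommand{\rout}{{\rm out}}
\newcommand{\rext}{{\rm ext}}
\newcommand{\rint}{{\rm int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Exact Reflection Law of the Noncommutative Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative geometry, quantum gravity, black hole, bicrossproduct model, Hawking temperature, monodromy, mode stability, echoes}

\begin{abstract} We show that the `skin' of Majid's noncommutative black hole obeys an exact reflection law at every value of the Planck time $\lambda_p$, every nonzero frequency $\omega$ and every angular momentum. Bounded waves with $\omega>0$ are totally reflected. Those with $\omega<0$ are reflected with flux ratio $e^{-4\pi|\sigma|}$, where $\sigma$ is a monodromy exponent which we prove to be real. In Majid's scaling limit this ratio is exactly the Boltzmann factor at the Hawking temperature. Away from the limit we find $\sigma$ in closed form up to an error of order the Planck length over the Schwarzschild radius, uniformly up to Planckian frequencies at fixed angular momentum, and hence obtain the quantum gravity correction to the temperature. We also prove that the exterior has no growing modes and that the scaling limit controls the full equation, including the phase of the reflected wave. \end{abstract}
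\maketitle

\section{Introduction}

The bicrossproduct or $\kappa$-Minkowski spacetime of Majid and Ruegg \cite{MaRue}, with relations
\[ [x_i,t]=\imath\lambda_p x_i,\]
has long served as a model of Planck scale effects. Majid \cite{Ma:bh} constructed a Schwarzschild wave operator on it and found that the horizon opens up into a thin frequency-dependent skin in which the operator is complex. In \cite{Ma:sca} he isolated this layer by a scaling limit $\lambda_p\to0$ and studied the resulting equation numerically and by Bessel and hypergeometric approximations in separate regions. That work found a large amplification across the skin, suggested that infalling waves diverge logarithmically at the horizon, and left open the physical meaning of the skin and the question of unitarity. A similar layer has recently been seen in numerical work on Klein-Gordon flows \cite{KumMa}, and its relation to the noncommutative skin is listed as a problem in \cite{Ma:qg4}. We do not know of any calculation of what the skin does to an incident wave.

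In a separate line of work it has been proposed that a quantum horizon reflects a fraction $e^{-\hbar|\omega|/k_BT_H}$ of the incident flux, where $T_H$ is the Hawking temperature. Kuchiev \cite{Kuc} obtained this from the classical radial equation by prescribing a complex detour around the horizon, of the kind used by Damour and Ruffini \cite{DamRuf}, together with regularity at $r=0$. He also identified the reflection amplitude with an eigenvalue of the monodromy. Oshita, Wang and Afshordi \cite{OWA} argued for the same law on thermodynamic and symmetry grounds, and derived it in the Rindler approximation from a wave equation with a postulated viscous term. This `Boltzmann reflectivity' is now a standard input to gravitational wave echo models, see \cite{Abe}.

The present paper derives a reflection law for Majid's operator, with no added term and no near-horizon approximation. Let $\gamma$ be the Schwarzschild radius, $\nu=c/\gamma$ and $l_p=c\lambda_p$. Theorem~\ref{main} says that the skin has a canonical pair of ingoing and outgoing modes, and that relative to these a bounded wave has reflection amplitude $R$ with
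\begin{equation}\label{law} |R|^2=1\quad(\omega>0),\qquad |R|^2=e^{-4\pi|\sigma|}\quad(\omega<0).\end{equation}
This is exact even for a black hole of Planck size. Theorem~\ref{expo} shows that
\begin{equation}\label{introsigma} \sigma={\gamma\over l_p}\left({e^{\omega\lambda_p}+1\over2}-{\omega\lambda_p\over e^{\omega\lambda_p}-1}\right)+O\Big({l_p\over\gamma}\Big)\end{equation}
uniformly for $|\omega|\lambda_p$ bounded, and gives the next term. In the scaling limit $\sigma=\omega/\nu$ exactly, so that $4\pi|\sigma|=\hbar|\omega|/k_BT_H$. The Boltzmann factor is therefore the limiting case of (\ref{law}), but only for one sign of the frequency and with definite corrections.

Section~2 prepares the equation and proves mode stability. Sections~3 and~4 prove (\ref{law}) and (\ref{introsigma}). Section~5 solves the scaling limit, justifies it, and expresses the result in terms of scattering at infinity.

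\section{Background to the noncommutative black hole wave equation}

The `minimally coupled' wave equation of \cite{Ma:bh,Ma:sca}, on a normal ordered mode $u(r)Y^l_m e^{\imath\omega t}$, is
\[ {1\over r^2}(r^2fu')'-{l(l+1)\over r^2}u+{2\over l_p^2}\CD u=0,\qquad f=1-{\gamma\over r},\]
\[ \CD=-X+{X^2\over2}+f\Big(X-{\gamma\over r}\ln\big(1-{X\over f}\big)\Big),\qquad X=1-e^{\omega\lambda_p}.\]
This is all that we need from noncommutative geometry. From now on we measure $r$ in units of $\gamma$ and put
\[ \eps={l_p\over\gamma},\quad a={\omega\over\nu},\quad \delta=e^{\omega\lambda_p}-1=e^{\eps a}-1,\quad k={\delta\over\eps},\quad \Lambda=l(l+1),\quad \Delta=r(r-1).\]
Here $k$ is the wave number at infinity. For real $\omega$ it has the sign of $\omega$, and $k\to a$ as $\eps\to0$.

Let $\extd\mu=2s\,\extd s$, a probability measure on $[0,1]$. We have
\[ \CD={\delta^2\over2}+(1-f)\Big(\delta-f\ln\big(1+{\delta\over f}\big)\Big),\qquad \delta-f\ln\big(1+{\delta\over f}\big)={\delta^2\over2}\int{\extd\mu\over f+s\delta}.\]
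Hence the wave equation is
\begin{equation}\label{rad} (\Delta u')'+(k^2r^2N-\Lambda)u=0,\end{equation}
\begin{equation}\label{N} N={2\CD\over\delta^2}=1+(1-f)\int{\extd\mu\over f+s\delta}=\int{\extd\mu\over1-r_s/r},\qquad r_s={1\over1+s\delta}.\end{equation}
The classical equation has $N=1/f$. Thus noncommutativity averages this coefficient over horizons of radii $r_s$. For real $\omega\ne0$ these fill the closed interval $I$ with ends $1$ and $r_1=e^{-\omega\lambda_p}$, which is the skin. We call $(\max I,\infty)$ the exterior and $(0,\min I)$ the interior. The function $N$ is holomorphic on $\C\setminus I$ and real on $\R\setminus I$.

On $I$ we need a branch of the logarithm, and we take the retarded one, $\omega\to\omega-\imath0$, corresponding to a wave switched on in the far past. This moves each $r_s$ with $s>0$ into the upper half plane, so $N$ on $I$ is the boundary value from $\Im r<0$. Explicitly,
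\begin{equation}\label{ImN} k^2r^2\Im N={2\pi\over\eps^2}|r-1|\quad\hbox{inside } I.\end{equation}
For $\omega>0$ this is the principal branch used in \cite{Ma:sca}, while for $\omega<0$ the logarithm has imaginary part $-\pi$. The advanced choice gives the complex conjugate equation, with ingoing and outgoing waves interchanged.

\begin{lemma}\label{ends} Let $\omega\neq0$ be real. Every solution of (\ref{rad}) in $\Im r<0$ extends continuously, with its derivative, to $(0,\infty)\setminus\{1\}$ and solves the retarded equation there. As $r\to1$ in $\Im r\le0$,
\begin{equation}\label{ab} u=\alpha+\beta\ln f+O(|f\ln f|),\qquad \Delta u'=\beta+O(|f\ln f|),\end{equation}
where $-\pi\le\arg f\le0$. Each $(\alpha,\beta)\in\C^2$ occurs for exactly one solution. The solution $\phi$ with $(\alpha,\beta)=(1,0)$ is real on the exterior if $\omega>0$ and on the interior if $\omega<0$.
\end{lemma}
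\proof By the formula for $\CD$, the coefficient $U=k^2r^2N-\Lambda$ is continuous on the closed lower half plane except at $r_1$, where it is $O(|\ln|r-r_1||)$. This is integrable along rays to $r_1$, so Gronwall's inequality bounds $u,u'$ near $r_1$, and the equation then shows that they have limits there. Near $r=1$ we use $\Delta(\ln f)'=1$ and solve
\[ u(r)=\alpha+\beta\ln f(r)-\int_1^r\ln{f(r)\over f(r')}\,U(r')u(r')\,\extd r'\]
along rays. As $U$ is bounded there, the integral operator is a contraction on a small closed half disc for the norm $\sup|u|/(1+|\ln f|)$. This gives a two-dimensional space of solutions, hence all of them, and inserting the bound into the integral and its derivative gives (\ref{ab}). For $\phi$ the iteration is real on the side of $r=1$ away from $I$. \endproof

Since $U$ is locally integrable, the initial value problem on $r>1$ has unique solutions, so every solution there is one of these boundary values. It is bounded at the horizon precisely when $\beta=0$, which is also the condition for the gradient energy $\int\Delta|u'|^2\extd r$ to converge there. The physical solution is therefore $\phi$, up to normalisation. The form (\ref{N}) also settles stability, by the positivity argument familiar for passive dispersive media \cite{FigSch}. As the equation has period $2\pi\imath/\lambda_p$ in $\omega$, we take $\omega$ in the principal strip.

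\begin{proposition}\label{stable} For any $\eps>0$, any $l$ and $0<|\Im\omega|<\pi/\lambda_p$, equation (\ref{rad}) has no nonzero solution on $r>1$ with $\int_1^\infty(\Delta|u'|^2+r^2|u|^2)\extd r<\infty$.
\end{proposition}
\proof Here $\Im k\ne0$, and $N$ is bounded on $r>1$ since $|f+s\delta|\ge s|\Im\delta|$. Hence $(\Delta u')'$ is square integrable near $r=1$, so $\Delta u'$ has a limit there, which is zero by finiteness of the energy. Then $\Delta u'=O((r-1)^{1/2})$, $u$ is bounded near $1$ and $\Delta\bar uu'\to0$. The last expression is also integrable at infinity, so it tends to zero along a sequence. Multiplying (\ref{rad}) by $\bar u/k$ and integrating gives
\[ {1\over k}\int_1^\infty(\Delta|u'|^2+\Lambda|u|^2)\,\extd r=\int_1^\infty kN\,r^2|u|^2\,\extd r.\]
The imaginary part of the left side is a nonpositive multiple of $\Im k$, whereas
\[ {\Im(kN)\over\Im k}=1+f(1-f)\int{\extd\mu\over|f+s\eps k|^2}\ge1.\]
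Hence $u=0$. \endproof

\section{Solutions of the wave equation across the skin}

Let $\omega\ne0$ be real. The current $J=\Delta\Im(\bar uu')$ is constant on the exterior and on the interior, with values $J_\rext,J_\rint$. With time dependence $e^{\imath\omega t}$ the wave $e^{\imath kr}/r$ is ingoing, so the inward flux is $F={\rm sgn}(\omega)J$. Let $M$ be the monodromy operator which continues a solution once clockwise around $I$ without enclosing $r=0$.

Classically $I$ is a regular singular point, and the ingoing and outgoing horizon modes $(r-1)^{\pm\imath k}(1+\cdots)$ are the eigenvectors of $M$, with eigenvalues $e^{\pm2\pi k}$; see \cite{CLMR} for this point of view. In our case $I$ is a branch cut and there is no indicial equation. We show that the same structure nevertheless survives.

\begin{theorem}\label{main} For every $\eps>0$, every $l$ and every real $\omega\ne0$ the following hold.

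{\rm(a)} $M$ has eigenvalues $e^{\pm2\pi\sigma}$, where $\sigma$ is real, nonzero and taken with the sign of $\omega$. The respective eigenvectors $u_\rin,u_\rout$ can be normalised so that $u_\rout=\bar u_\rin$ on the exterior and every solution $u=Au_\rin+Bu_\rout$ has
\begin{equation}\label{flux} F_\rext=|A|^2-|B|^2,\qquad F_\rint=e^{2\pi\sigma}|A|^2-e^{-2\pi\sigma}|B|^2.\end{equation}

{\rm(b)} For each incident amplitude $A$ there is exactly one $B=RA$ for which $u$ is bounded at the horizon, and $R$ obeys (\ref{law}).

{\rm(c)} If $\omega<0$ then any solution whose flux vanishes as $r\to1^+$ has $|B|^2\ge e^{-4\pi|\sigma|}|A|^2$, with equality only if it is bounded at the horizon.
\end{theorem}
\proof (i) {\em Flux balance.} On the real axis $J'=-k^2r^2(\Im N)|u|^2$. By (\ref{ab}), $J(1^+)=\Im(\bar\alpha\beta)$. Since $\ln f=\ln|f|-\imath\pi$ for $r<1$, we have $J(1^-)=\Im(\bar\alpha\beta)+\pi|\beta|^2$. With (\ref{ImN}) this gives
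\begin{equation}\label{balance} J_\rint(u)-J_\rext(u)=\pi|\beta|^2+{2\pi\over\eps^2}\int_I|r-1|\,|u|^2\,\extd r.\end{equation}
So $J_\rint-J_\rext$ is a positive definite Hermitian form on the space of solutions.

(ii) {\em Two real structures.} Let $C_eu$ be the solution equal to $\bar u$ on the exterior and $C_iu$ the solution equal to $\bar u$ on the interior. These are antilinear involutions. Starting from the lower half plane, the continuation of $u$ through the interior into the upper half plane is $\overline{(C_iu)(\bar r)}$, by Schwarz reflection. On returning to the exterior this is $C_eC_iu$. Hence
\[ M=C_eC_i,\qquad MC_e=C_eM^{-1}.\]
The Wronskian $W(v,u)=\Delta(vu'-v'u)$ is constant, and $W(Cv,Cu)=\overline{W(v,u)}$ for both involutions. In particular $\det M=1$. The sesquilinear forms belonging to the two currents are $J_\rext(v,u)=W(C_ev,u)/2\imath$ and $J_\rint(v,u)=W(C_iv,u)/2\imath$. From $W(C_iv,u)=\overline{W(v,C_iu)}=W(C_ev,C_eC_iu)$ we obtain
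\begin{equation}\label{JM} J_\rint(v,u)=J_\rext(v,Mu).\end{equation}

(iii) {\em Diagonalisation.} This step is the $2\times2$ case of an argument from the theory of $J$-contractive matrices \cite{Pot}. The form $J_\rext$ has signature $(1,1)$ and can be diagonalised simultaneously with the definite form (\ref{balance}). So there is a basis $u_\pm$, orthogonal for both currents, with $J_\rext(u_\pm)=\pm1$ and $J_\rint(u_+)>1$. Write $J_\rint(u_+)=e^{2\pi|\sigma|}$. By (\ref{JM}) the $u_\pm$ are eigenvectors of $M$, and the eigenvalue of $u_+$ is $e^{2\pi|\sigma|}$. As $\det M=1$, that of $u_-$ is $e^{-2\pi|\sigma|}$, and $J_\rint(u_-)=-e^{-2\pi|\sigma|}$. The solution $C_eu_+$ has the same eigenvalue and exterior current as $u_-$, so we may take $u_-=C_eu_+$. Setting $u_\rin=u_{{\rm sgn}\,\omega}$ proves (a).

(iv) {\em The bounded solution.} By Lemma~\ref{ends}, $\phi$ has $F_\rext=0$ if $\omega>0$ and $F_\rint=0$ if $\omega<0$. By (\ref{flux}) its coefficients obey $|B|^2=|A|^2$ and $|B|^2=e^{4\pi\sigma}|A|^2$ respectively. In both cases $A\ne0$ since $\phi\neq0$, which proves (b). In (c) we have $F_\rint=-\pi|\beta|^2$ by step (i), so $|B|^2=e^{4\pi\sigma}|A|^2+\pi e^{2\pi\sigma}|\beta|^2$. \endproof

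The problem solved in part (b) is posed on the real half line $r>1$, with boundedness as its only boundary condition. No rule for crossing the horizon and no condition at $r=0$ is assumed. The interior enters the proof only because the bounded solution happens to continue to a real function there when $\omega<0$.

Part (b) also explains the divergences found in \cite{Ma:sca}. Prescribing both $u$ and $u'$ far away fixes $B$ as well as $A$, and then generically $\beta\ne0$. An incident wave fixes only $A$, and need not diverge.

\section{The exponent up to Planckian frequencies}

It remains to find $\sigma$. Let $m=\int r_s\extd\mu=2(\delta-\ln(1+\delta))/\delta^2$ be the mean horizon radius and put
\begin{equation}\label{eta} \eta=k\,{1+m\over2}={1\over\eps}\left({e^{\omega\lambda_p}+1\over2}-{\omega\lambda_p\over e^{\omega\lambda_p}-1}\right).\end{equation}

\begin{theorem}\label{expo} For each $l$ and $K>0$ there are $C,\eps_0>0$ such that
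\[ \left|\sigma-\eta+{2\over3}(l^2+l+1){\eps k^2\over1+4k^2}\right|\le C\,\delta^2\min(|k|,|k|^{-1})\]
whenever $\eps\le\eps_0$ and $0<|\omega|\lambda_p\le K$.
\end{theorem}

The right side is at most $C\eps|\delta|$, so this implies (\ref{introsigma}). Define a temperature $T$ by $4\pi\sigma=\hbar\omega/k_BT$, and recall that $T_H=\hbar\nu/4\pi k_B$. Expanding (\ref{eta}) then gives
\begin{equation}\label{temp} {T_H\over T}={\sigma\over a}=1+\omega\lambda_p\left({1\over6}-{2\over3}\,{l^2+l+1\over1+4\omega^2/\nu^2}\right)+O(\omega^2\lambda_p^2),\end{equation}
uniformly in $\omega/\nu$.

\proof Equation (\ref{rad}) depends only on $k^2$ and $\delta$. At fixed $\delta$ the quantities $\sigma$, $\eta$ and $\eps k^2=k\delta$ are odd in $k$. We may therefore treat $k>0$ and $\delta>-1$ as independent parameters, with $\sigma>0$. At $\delta=0$ we have $\sigma=\eta=k$.

(i) {\em Liouville form.} The function $g=fN=(r-1)\int(r-r_s)^{-1}\extd\mu$ is holomorphic off $I$, with $g(\infty)=1$. It has no zeros there, since the integral has nonzero imaginary part off the real axis and an integrand of one sign on $\R\setminus I$. The complement of $I$ in the Riemann sphere is simply connected, so $g^{1/4}$ is single valued, with value $1$ at infinity. Put
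\[ p={g^{1/2}\over f},\qquad q=rg^{1/4},\qquad \xi=\int p\,\extd r,\qquad w=qu.\]
Then $\Delta p=q^2$ and $\Delta p^2=r^2N$, and (\ref{rad}) becomes
\begin{equation}\label{liou} w_{\xi\xi}+(k^2-V)w=0,\qquad V={\Lambda\over r^2N}+{q_{\xi\xi}\over q},\end{equation}
where $V$ is single valued and independent of $k$. At infinity $p=1+{1+m\over2r}+O(r^{-2})$, so on an anticlockwise loop $\Gamma$ around $I$,
\begin{equation}\label{period} k\oint_\Gamma\extd\xi=2\pi\imath\eta.\end{equation}
For small complex $\delta$ we have $g=1+O(\delta)$ on $|r-1|\ge1/4$, and the same formulae hold there, holomorphically in $\delta$.

(ii) {\em A progressive loop.} We need a loop $\Gamma$ in $\Re r>0$, with parameter $\tau$, along which $\Im(\extd\xi/\extd\tau)$ has a positive lower bound. This is a closed version of the progressive paths of \cite{Olv}. For $\delta=0$ the circle $r=1+{1\over2}e^{\imath\tau}$ has $\extd\xi/\extd\tau=\imath r$, with imaginary part at least $1/2$. The same circle therefore serves for complex $|\delta|\le\delta_0$, with $\delta_0$ small.

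For real $\delta\ne0$, both $N=1+\int r_s(r-r_s)^{-1}\extd\mu$ and $1/f$ have positive imaginary part in the lower half plane. There $p$ is the product of their principal square roots, so $\Im p>0$. By reflection $\Im p<0$ in the upper half plane. Also $p>0$ on the exterior, and $p<0$ on the interior, where $N$ and $f$ are both negative. A sufficiently thin rectangle around $I$, with vertical sides crossing the interior and the exterior, therefore has the required property on all four sides. It keeps it for nearby $\delta$, so finitely many loops serve for any compact subset of $\delta>-1$.

(iii) {\em Large $k$.} The substitution $w_\xi/w=-\imath k+z$ turns (\ref{liou}) into $z_\xi=2\imath kz+V-z^2$. Parametrise $\Gamma$ periodically by $\tau\in\R$. A periodic solution is provided by a fixed point of
\[ z(\tau)\mapsto\int_{-\infty}^\tau e^{2\imath k(\xi(\tau)-\xi(\tau'))}\,(V-z^2)(\tau')\,\extd\xi(\tau').\]
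By (ii) the kernel has $L^1$ norm $O(1/k)$. For $k\ge k_0$ the map is thus a contraction of the unit ball of continuous periodic functions, and the fixed point is $O(1/k)$. By (\ref{period}), one circuit multiplies the corresponding solution and its derivative by $e^{2\pi\tilde\sigma}$, where
\begin{equation}\label{largek} \tilde\sigma=\eta+{1\over2\pi}\oint_\Gamma z\,\extd\xi=\eta+O(1/k).\end{equation}
For real $\delta$ and $k_0$ large, $\Re\tilde\sigma>0$ and $|\Im\tilde\sigma|<1$, so $\tilde\sigma=\sigma$ by Theorem~\ref{main}(a). The estimate is uniform for $\delta$ in compact subsets of $(-1,\infty)$ and in the disc $|\delta|\le\delta_0$. On the disc $\tilde\sigma$ is holomorphic, as $z$ is a uniform limit of holomorphic iterates.

(iv) {\em Bounded $k$.} Computed on the circle $|r-1|=1/2$, the function $\Theta={1\over2}{\rm Tr}\,M$ is holomorphic in $k^2\in\C$ and $|\delta|<\delta_0$. It equals $\cosh2\pi k$ at $\delta=0$. It equals $1$ at $k=0$, since then (\ref{rad}) does not involve $\delta$. The entire function $\zeta\mapsto\cosh2\pi\sqrt\zeta$ has positive derivative on $[0,\infty)$, so it has a holomorphic inverse near the image of $[0,k_0^2]$. Applying this inverse to $\Theta$ gives a function $\Sigma$, holomorphic for $k^2$ near $[0,k_0^2]$ and $\delta$ small, which equals $\sigma^2$ for $k>0$ and real $\delta$. As $\Sigma-k^2$ vanishes both at $\delta=0$ and at $k^2=0$, we have $\Sigma=k^2(1+\delta b)$ with $b$ holomorphic. Hence $\tilde\sigma=k\sqrt{1+\delta b}$ extends $\sigma$ holomorphically to a disc independent of $k\le k_0$, and is $O(k)$ there.

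Together with (iii), this shows that for some $\delta_1>0$ and all $k>0$, the function $\tilde\sigma-\eta$ is holomorphic and $O(\min(k,k^{-1}))$ on $|\delta|<\delta_1$. It vanishes at $\delta=0$, so Cauchy's estimate gives
\begin{equation}\label{cauchy} \sigma-\eta=\delta\,\del_\delta(\tilde\sigma-\eta)|_{\delta=0}+O(\delta^2\min(k,k^{-1})),\qquad|\delta|\le\delta_1/2.\end{equation}

(v) {\em The first order term.} Let $y=r-1$. At $\delta=0$, substitution in (\ref{rad}) gives the Frobenius solutions
\[ u_0=y^{\imath k}(1+c_1y+\cdots),\quad v=y^{-\imath k}(1+\bar c_1y+\cdots),\qquad c_1={\Lambda-2k^2-\imath k\over1+2\imath k}.\]
Their multipliers around the anticlockwise circle are $e^{-2\pi k}$ and $e^{2\pi k}$. These are distinct, so $u_0$ deforms holomorphically in $\delta$ to a solution $u$ with multiplier $e^{-2\pi\tilde\sigma}$. On the circle,
\[ W(v,u)'=-k^2r^2\Big(N-{1\over f}\Big)uv={2\delta\over3}k^2{r^3\over y^2}u_0v+O(\delta^2),\qquad W(v,u)=2\imath k+O(\delta),\]
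where we used $r_s=1-s\delta+O(\delta^2)$ and $\int s\,\extd\mu=2/3$. Integrating once around,
\[ 2\imath k\,(e^{2\pi(k-\tilde\sigma)}-1)={2\delta\over3}k^2\,2\pi\imath\,(3+2\Re c_1)+O(\delta^2).\]
Since $\Re c_1=(\Lambda-4k^2)/(1+4k^2)$, we find
\[ \del_\delta\tilde\sigma|_{\delta=0}=-{k\over3}\Big(1+{2(\Lambda+1)\over1+4k^2}\Big),\qquad \del_\delta\eta|_{\delta=0}=-{k\over3}.\]
With (\ref{cauchy}) this proves the theorem for $|\delta|\le\delta_1/2$. In the remaining range $k\ge\delta_1/2\eps_0$, which exceeds $k_0$ if $\eps_0$ is small. Then $\sigma-\eta$ is $O(1/k)$ by (\ref{largek}), as is $k\delta/(1+4k^2)$, and $1/k=O(\delta^2/k)$ there. \endproof

\section{Solutions in the scaling limit and at infinity}

We now identify $u_\rin,u_\rout$ with familiar waves and connect the above with \cite{Ma:sca}.

(i) {\em The scaling limit.} With $\rho$ the distance from the horizon in Planck lengths, the equation of \cite{Ma:sca} is $\rho\psi''+\psi'+2(a-\rho\ln(1+a/\rho))\psi=0$, which we write as
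\begin{equation}\label{scal} \Big(\rho{\extd\over\extd\rho}\Big)^2\psi+a^2Q\psi=0,\qquad Q=\int{\rho\,\extd\mu\over\rho+sa}.\end{equation}
The retarded branch is again the boundary value from below. For $|\rho|>|a|$ we have $Q=\sum_{j\ge0}{2\over j+2}(-a/\rho)^j$. So infinity is a regular singular point with exponents $\pm\imath a$, and
\begin{equation}\label{series} \psi_\rin={\rho^{\imath a}\over\sqrt{|a|}}\sum_{n\ge0}b_n\Big({a\over\rho}\Big)^n,\qquad \psi_\rout={\rho^{-\imath a}\over\sqrt{|a|}}\sum_{n\ge0}\bar b_n\Big({a\over\rho}\Big)^n,\end{equation}
\[ b_0=1,\qquad n(n-2\imath a)\,b_n=-2a^2\sum_{j=1}^n{(-1)^j\over j+2}\,b_{n-j}\]
are exact solutions. By Frobenius theory the series converge throughout $|\rho|>|a|$, so they describe both sides of the skin at once. Their monodromy shows that $\sigma=a=\omega/\nu$ in this limit.

On the inner side $\rho=|\rho|e^{-\imath\pi}$. Thus the plane waves $\rho^{\pm\imath a}$ far outside become $e^{\pm\pi a}|\rho|^{\pm\imath a}$ far inside, with no mixing. (That analyticity in a half plane can make a layer reflectionless is known in optics \cite{HAL}.) Lemma~\ref{ends} applies with $\rho$ in place of both $f$ and $\Delta$, and gives a bounded solution $\psi_0=A_0\psi_\rin+B_0\psi_\rout$ with $\psi_0(0)=1$. For $\omega>0$ it is real on $\rho>0$, so $B_0=\bar A_0$. For $\omega<0$ it is real on $\rho<0$, so $B_0=e^{2\pi a}\bar A_0$. Hence $R_0(a)=B_0/A_0$ obeys
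\[ |R_0|^2=1\quad(\omega>0),\qquad |R_0|^2=e^{-4\pi|\omega|/\nu}=e^{-\hbar|\omega|/k_BT_H}\quad(\omega<0).\]
We also obtain the exact size of the amplification seen numerically in \cite{Ma:sca}. For $\omega>0$,
\[ \limsup_{\rho\to-\infty}|\psi_0|=\cosh\Big({\pi\omega\over\nu}\Big)\,\limsup_{\rho\to+\infty}|\psi_0|.\]

(ii) {\em Convergence to the limit.} Fix $l$ and $k\ne0$ and let $\eps\to0$. Let $v_\rin,v_\rout=|k|^{-1/2}f^{\pm\imath k}(1+O(f))$ be the classical horizon modes. Since $M$ is holomorphic in $\delta$ and has simple eigenvalues at $\delta=0$, we can choose the phase of $u_\rin$ so that
\begin{equation}\label{modes} u_\rin=v_\rin+O(\eps),\qquad u_\rout=v_\rout+O(\eps)\end{equation}
in $C^1$ on compact subsets of $r>1$.

\begin{proposition}\label{phase} With this normalisation, $R=\eps^{2\imath k}R_0(k)+O(\sqrt\eps)$.
\end{proposition}
\proof Let a dot denote $f\,\extd/\extd f=\Delta\,\extd/\extd r$, and let $Q$ be as in (\ref{scal}) with $\rho=f/\eps$ and $k$ in place of $a$. Then $fN=f+Q/r$, and (\ref{rad}) is exactly
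\[ \ddot u+(k^2Q+E)u=0,\qquad E=k^2r^4f+k^2(r^3-1)Q-\Lambda r^2f,\qquad r={1\over1-f}.\]
We integrate along $f=-\imath\tau$, $0<\tau\le1/2$, which lies in $\Im r<0$. There $|Q|\le1$, $|Q-1|\le C\eps/\tau$ and $|E|\le C\tau$.

For $\tau\le\sqrt\eps$ we compare with $E=0$, which is (\ref{scal}). By (\ref{ab}) and (\ref{series}), this has a basis $\psi_0,\chi$ of Wronskian one with $\psi_0,\dot\psi_0,\dot\chi$ bounded on the ray and $|\chi|\le C(1+\ln_+(\eps/\tau))$. For $\tau'\le\tau$ the variation of constants kernel and its dot derivative are therefore $O(1+\ln_+(\eps/\tau'))$. As
\[ \int_0^{\sqrt\eps}\big(1+\ln_+(\eps/\tau')\big)\,|E|\,{\extd\tau'\over\tau'}=O(\sqrt\eps),\]
the Volterra equation for $\phi$ gives $\phi=\psi_0+O(\sqrt\eps)$, and likewise for $\dot\phi$. At $\tau=\sqrt\eps$ both $f$ and $1/\rho$ are $O(\sqrt\eps)$, so (\ref{series}) gives
\begin{equation}\label{match} \phi=A_0\eps^{-\imath k}v_\rin+B_0\eps^{\imath k}v_\rout+O(\sqrt\eps),\end{equation}
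again with the dot derivative.

For $\sqrt\eps\le\tau\le1/2$ we compare with $Q=1$, which is the classical equation. Its solutions $v_\rin,v_\rout$ and their dot derivatives are bounded on the ray and have constant nonzero Wronskian. The coefficients differ by $k^2r^3(Q-1)$, whose absolute integral against $\extd\tau/\tau$ is $O(\sqrt\eps)$. By Gronwall's inequality (\ref{match}) persists up to $\tau=1/2$. It then persists along a fixed path to $r=2$, on which the coefficients differ by $O(\eps)$. Now use (\ref{modes}) and $A_0\neq0$. \endproof

The factor $\eps^{2\imath k}$ represents a delay $(2/\nu)\ln(\gamma/l_p)$ to leading order, of the logarithmic type usual in echo models \cite{OWA}.

(iii) {\em Scattering at infinity.} In (\ref{liou}) we have $V=O(r^{-2})$ at large $r$, and we fix $\xi$ by $k\xi=kr+\eta\ln r+o(1)$. The Volterra equation
\[ n(r)=1+\int_r^\infty{e^{2\imath k(\xi(r')-\xi(r))}-1\over2\imath k}\,V(r')\,n(r')\,\extd\xi(r')\]
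has integrable kernel and defines exterior solutions
\[ j_\rin={n\,e^{\imath k\xi}\over\sqrt{|k|}\,q}\sim{e^{\imath(kr+\eta\ln r)}\over\sqrt{|k|}\,r},\qquad j_\rout=\bar j_\rin\]
of flux $\pm1$. What a distant observer measures is the amplitude $S$ in $\phi\propto j_\rin+Sj_\rout$. Since $u_\rin$ has unit flux, $u_\rin=Z(j_\rin+S_0j_\rout)$ with $|Z|^2(1-|S_0|^2)=1$. Adding $R$ times the conjugate gives
\begin{equation}\label{S} S={S_0+R\bar Z/Z\over1+\bar S_0R\bar Z/Z},\end{equation}
which is the usual sum over echoes \cite{MZDC}. By Theorem~\ref{main}, for every $\eps>0$,
\begin{equation}\label{circle} |S|=1\quad(\omega>0),\qquad \left|{S-S_0\over1-\bar S_0S}\right|=e^{-2\pi|\sigma|},\quad |S|<1\quad(\omega<0).\end{equation}
At fixed $k$ and $l$ the $\delta$-derivative of the kernel above is $O(r'^{-2}\ln r')$, which is integrable, so $j_\rin$ differs from its classical value by $O(\eps)$ in $C^1$ near $r=2$. By (\ref{modes}), $S_0$ and $1/Z$ are therefore the classical Schwarzschild reflection and transmission amplitudes up to $O(\eps)$. Proposition~\ref{phase} and (\ref{S}) then determine $S$ up to $O(\sqrt\eps)$. In particular, $S$ does not tend to its classical value as $\lambda_p\to0$. It winds indefinitely around a circle, which for $\omega<0$ has the classical value as its hyperbolic centre and a radius set by the Hawking temperature.

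\bigskip

This answers the question of unitarity in \cite{Ma:sca} at the level of modes. Exterior scattering is exactly unitary at positive frequency. At negative frequency it is strictly absorptive, the missing flux being the integral over the skin in (\ref{balance}). There are no growing modes in the sense of Proposition~\ref{stable}. For $\omega<0$ the ratio of reflected to absorbed flux at the skin is the Planck factor $1/(e^{4\pi|\sigma|}-1)$, although no thermal state was put into the model. The dependence on the sign of $\omega$ and the correction (\ref{temp}) distinguish this law from those of \cite{Kuc,OWA}.

We should also say what has not been shown. The results concern the complex scalar field of the minimally coupled model, and we have not treated the full black hole differential algebra of \cite{Ma:bh} or gravitational perturbations. Theorem~\ref{main} and Proposition~\ref{stable} hold for all $l$, but the constants in the asymptotic statements depend on $l$. Finally, $T$ is a temperature read off from reflection. To show that the noncommutative black hole radiates at this temperature would require a second quantisation of the field, for which the modes $u_\rin,u_\rout$ are a natural starting point.

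\end{document}
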